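\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[The quadratic Schr\"odinger system in 5d]{A short proof of the dichotomy below the ground state for the quadratic Schr\"odinger system in 5d}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hamano's theorem on scattering, blowing-up and growing-up below the ground state for the mass-resonant quadratic Schr\"odinger system in five dimensions. Scattering for general $H^1$ data follows from two a priori inequalities. One is an interaction Morawetz estimate with the weight $(1+|x|^2)^{1/2}$, summed over dyadic dilations. The other is an elementary Strichartz bound, which absorbs the only error term of the first. The proof needs neither concentration compactness nor the scattering criterion and Galilean boosts of the Dodson--Murphy method. The three blowing-up and growing-up statements follow from one localized virial inequality.
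\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

This paper concerns the Cauchy problem
\begin{equation}\tag{NLS}
\begin{cases}
i\partial_tu+\Delta u=-2v\bar u,\\
i\partial_tv+\frac12\Delta v=-u^2,\\
(u,v)|_{t=0}=(u_0,v_0)\in H^1(\R^5)\times H^1(\R^5)
\end{cases}
\end{equation}
for complex-valued functions $u,v$ on $\R^5\times\R$. The system models Raman amplification in a plasma. The ratio $1:\frac12$ of the coefficients of the Laplacians is known as mass resonance. Hayashi--Ozawa--Tanaka \cite{HOT} developed the local theory and constructed ground states of
\begin{equation}\tag{gNLS}
-\Delta\phi+\omega\phi=2\psi\phi,\qquad -\tfrac12\Delta\psi+2\omega\psi=\phi^2\qquad(\omega>0).
\end{equation}
These give standing waves $(e^{i\omega t}\phi,e^{2i\omega t}\psi)$, which are global and do not scatter.

Hamano \cite{H} classified the solutions whose action is smaller than that of the ground state. His proof of scattering follows the scheme of Kenig--Merle \cite{KM}: perturbation theory, profile decomposition, construction of a compact critical solution, and rigidity. Meng--Xu \cite{MX} gave a simpler proof by the method of Dodson--Murphy \cite{DM}, which Wang--Yang \cite{WY} applied to systems close to mass resonance. Without mass resonance, scattering was proved by Hamano--Inui--Nishimura \cite{HIN} for radial data and recently by Inui--Nishimura \cite{IN} for general data, in both cases by concentration compactness.

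The argument of \cite{DM,MX} is the simplest earlier one that we know, and the closest to ours. It has three stages. An interaction Morawetz estimate first shows that a space-time average of localized, Galilean-boosted kinetic energies is small. This is then converted into smallness of a scattering norm on some long time interval. Finally, a scattering criterion, proved by splitting the Duhamel integral into the recent and the distant past, leads from that interval to scattering. The last two stages are needed because the error in the Morawetz estimate is bounded by a small multiple of the \emph{length} of the time interval. We arrange the estimate so that the error is a small multiple of a \emph{space-time norm of the solution}. It can then be absorbed, and the last two stages disappear.

\subsection{Definition and main result}

We write $U=(u,v)$, $U_0=(u_0,v_0)$ and $|U|^2=|u|^2+|v|^2$. The symbols $H^1$, $L^r$, $W^{1,r}$ are used for pairs as well as for single functions. The maximal interval of existence is $(T_*,T^*)$.

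\begin{definition}[Scattering, blowing-up, growing-up]
In positive time, a solution $U$
\begin{itemize}
\item \emph{scatters} if $T^*=\infty$ and $(e^{-it\Delta}u(t),e^{-\frac12it\Delta}v(t))$ converges in $H^1$ as $t\to\infty$;
\item \emph{blows up} if $T^*<\infty$;
\item \emph{grows up} if $T^*=\infty$ and $\limsup_{t\to\infty}\|\nabla U(t)\|_{L^2}=\infty$.
\end{itemize}
\end{definition}

\begin{definition}
Fix $\omega>0$. For $U\in H^1$ put
\begin{gather*}
M(U)=\|u\|_{L^2}^2+2\|v\|_{L^2}^2,\qquad
K(U)=\|\nabla u\|_{L^2}^2+\tfrac12\|\nabla v\|_{L^2}^2,\qquad
P(U)=\re\int v\bar u^2\,dx,\\
E=K-2P,\qquad I_\omega=\tfrac\omega2M+\tfrac12E,\qquad
L_\omega=\tfrac\omega2M+\tfrac1{10}K,\qquad G=8K-20P,\\
\mu=\inf\{I_\omega(U):U\in H^1\setminus\{0\},\ G(U)=0\}.
\end{gather*}
As in \cite{H}, the \emph{ground state} $(\phi_\omega,\psi_\omega)$ is a solution of (gNLS) that attains this infimum.
\end{definition}

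Our $G$ and $\mu$ are denoted by $K_\omega^{20,8}$ and $\mu_\omega^{20,8}$ in \cite{H}. The ground state enters the proof only through the number $\mu=I_\omega(\phi_\omega,\psi_\omega)$. For completeness, its existence is proved in the Appendix.

\begin{theorem}[Scattering versus blowing-up dichotomy \cite{H}]\label{main}
Let $U_0\in H^1$ satisfy $I_\omega(U_0)<I_\omega(\phi_\omega,\psi_\omega)$, and let $U$ be the solution of (NLS) with data $U_0$.
\begin{itemize}
\item[(1)] If $G(U_0)\ge0$, then $U$ scatters in positive time.
\item[(2)] If $G(U_0)<0$, then $U$ blows up or grows up in positive time. If in addition $|x|U_0\in L^2$ or $U_0$ is radial, then $U$ blows up in positive time.
\end{itemize}
\end{theorem}

Since $\overline{U(-t)}$ also solves (NLS), the theorem applies to negative time as well. In case (1), the proof also gives the bound
\begin{equation}\label{quant}
\int_0^\infty\|U(t)\|_{W^{1,3}}^{12/5}\,dt\le e^{C(\omega)/\delta}
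\qquad\text{if }I_\omega(U_0)\le(1-\delta)\mu,\quad 0<\delta<1.
\end{equation}

\subsection{Organization of the paper}

Section 2 contains the local theory, a variational inequality and the virial identity. Section 3 proves global existence in case (1), and all of part (2). Section 4 proves the interaction Morawetz estimate, and Section 5 deduces scattering.

The strategy for part (1) is as follows. Put
\begin{equation}\label{ZX}
Z(t)=\|U(t)\|_{L^3},\qquad X(T)=\int_0^T\|U(t)\|_{W^{1,3}}^{12/5}\,dt .
\end{equation}
For all $T>0$ and all integers $N\ge1$ we show that
\[
X(T)\lesssim1+\int_0^TZ^{24}\,dt
\qquad\text{and}\qquad
\delta N\int_0^TZ^{24}\,dt\lesssim2^N\delta^{-1/2}+X(T).
\]
The first inequality uses only the Strichartz estimate and the $H^1$ bound. The second is the sum of $N$ interaction Morawetz estimates at different radii. Their main terms add up, while their errors come from different distances and do not. Taking $N$ large bounds $X(T)$ uniformly in $T$.

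Several ingredients are borrowed. Interaction Morawetz estimates were introduced in \cite{CKSTT}. For focusing equations, logarithmic averaging over the radius and the use of the variational inequality on a cut-off solution come from Dodson \cite{D} and Dodson--Murphy \cite{DM}. The latter also point out that their method gives bounds of exponential type. The separation of modulus and phase in the interaction identity goes back to \cite{CGT,PV}. Su--Zhao \cite{SZ} use it, with an explicit convex weight, for the focusing energy-critical equation. Morawetz errors are absorbed by Strichartz bounds in the study of minimal counterexamples to critical problems; see \cite{KV,SZ}. Section 3 is a compact arrangement of the potential well argument of Payne--Sattinger \cite{PS} and the virial arguments of Glassey \cite{G}, Ogawa--Tsutsumi \cite{OT} and Du--Wu--Zhang \cite{DWZ}. Our contribution is the observation that the absorption works directly for every solution in case (1), together with a choice of weight and cutoff (Lemma \ref{weight}) that leaves only a cubic error.

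\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$. Unless stated otherwise, constants depend only on $\omega$. Repeated indices are summed, and $\langle x\rangle=(1+|x|^2)^{1/2}$. In $\R^5$,
\begin{equation}\label{lap}
\Delta\langle x\rangle^{-s}=s(s-3)\langle x\rangle^{-s-2}-s(s+2)\langle x\rangle^{-s-4}\qquad(s\in\R).
\end{equation}

\subsection{Results from \cite{HOT}}

\begin{theorem}[Local theory and conservation laws \cite{HOT}]\label{local}
For $U_0\in H^1$, (NLS) has a unique maximal solution in $C((T_*,T^*);H^1)\cap L^2_{\rm loc}((T_*,T^*);W^{1,10/3})$. The local existence time depends only on an upper bound for $\|U_0\|_{H^1}$. The quantities $M$ and $E$ are conserved.
\end{theorem}

Thus a solution that stays bounded in $H^1$ is global, and radial data give radial solutions. By interpolation, $U\in L^{12/5}_{\rm loc}((T_*,T^*);W^{1,3})$. In particular $X(T)<\infty$ for $T<T^*$.

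\subsection{Linear estimates}

We need the Strichartz estimate only for the pair $(\frac{12}5,3)$.

\begin{theorem}[Strichartz estimate {\cite[Theorem 2.3.3]{C}}]\label{str}
Let $\kappa\in\{1,\frac12\}$, and let $i\partial_tw+\kappa\Delta w=-h$ on an interval $J\ni t_0$. Then, with an absolute constant,
\[
\|w\|_{L^\infty(J;H^1)}+\|w\|_{L^{12/5}(J;W^{1,3})}\lesssim\|w(t_0)\|_{H^1}+\|h\|_{L^{12/7}(J;W^{1,3/2})}.
\]
\end{theorem}

For the nonlinearity of (NLS), H\"older's inequality gives
\begin{equation}\label{nonlin}
\|(2v\bar u,u^2)\|_{L^{12/7}(J;W^{1,3/2})}\lesssim\|Z\|_{L^6(J)}\|U\|_{L^{12/5}(J;W^{1,3})}.
\end{equation}

\subsection{Variational characterization}

The functional $L_\omega(U)$ is comparable to $\|U\|_{H^1}^2$, and
\begin{equation}\label{ILG}
I_\omega=L_\omega+\tfrac1{20}G.
\end{equation}
The H\"older and Sobolev inequalities give $P\lesssim M^{1/4}K^{5/4}\lesssim KL_\omega^{1/2}$. Hence $I_\omega=L_\omega\gtrsim1$ at every nonzero $U$ with $G(U)=0$, and so $\mu>0$.

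\begin{lemma}\label{coer}
Every $U\in H^1$ satisfies
\[
G(U)\ge8K(U)\Bigl(1-\sqrt{L_\omega(U)/\mu}\Bigr).
\]
\end{lemma}

\begin{proof}
This is clear if $P(U)\le0$. Otherwise put $\lambda=2K(U)/(5P(U))>0$. Then $G(\lambda U)=0$, so $\mu\le I_\omega(\lambda U)=\lambda^2L_\omega(U)$ by \eqref{ILG}. It remains to note that $G(U)=8K(U)(1-\lambda^{-1})$.
\end{proof}

\subsection{Localized virial identity}

To $U\in H^1$ we associate the integrable densities
\begin{gather*}
\rho=|u|^2+2|v|^2,\qquad \sigma=|u|^2+\tfrac12|v|^2,\qquad p=\re(v\bar u^2),\\
j=2\im(\bar u\nabla u+\bar v\nabla v),\qquad
S_{kl}=\re(4\,\partial_ku\,\partial_l\bar u+2\,\partial_kv\,\partial_l\bar v).
\end{gather*}
A \emph{weight} is a smooth real function $a$ on $\R^5$ whose derivatives of each positive order are bounded. For a weight $a$ put
\[
Q_a(U)=\int\bigl(\partial_k\partial_la\,S_{kl}-\Delta^2a\,\sigma-2\Delta a\,p\bigr)dx.
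\]

\begin{lemma}[Localized virial identity]\label{virial}
A solution of (NLS) satisfies, in the sense of distributions,
\begin{equation}\label{laws}
\partial_t\rho+\dv j=0,\qquad \partial_tj_k+\partial_lS_{kl}=\partial_k(\Delta\sigma+2p).
\end{equation}
If $a$ is a bounded weight, then $V=\int a\rho\,dx$ is $C^2$ in time, with $V'=\int\nabla a\cdot j\,dx$ and $V''=Q_a(U)$.
\end{lemma}

\begin{proof}
If $i\partial_tw+\kappa\Delta w=-h$ and $w,h$ are smooth in $x$, differentiation gives
\begin{align*}
\partial_t|w|^2&=-2\kappa\dv\im(\bar w\nabla w)-2\im(\bar wh),\\
2\partial_t\im(\bar w\partial_kw)&=\kappa\,\partial_k\Delta|w|^2-4\kappa\,\partial_l\re(\partial_kw\,\partial_l\bar w)+2\partial_k\re(\bar wh)-4\re(\bar h\,\partial_kw).
\end{align*}
Apply this to spatial mollifications of $(w,h)=(u,2v\bar u)$ with $\kappa=1$, and of $(w,h)=(v,u^2)$ with $\kappa=\frac12$. Locally in time, $w\in C_tH^1\cap L_t^{12/5}W^{1,3}$ and $h\in C_tL^{3/2}$. Hence all the products converge in $L^1_{t,x}$ when the mollification is removed. In the equation for $\rho$ the source terms cancel. In the equation for $j_k$ they add up to $6\partial_kp-4\partial_kp$. This proves \eqref{laws}.

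All five densities belong to $C_tL^1$. By a cutoff at infinity, we may therefore test \eqref{laws} against any function that is bounded together with its derivatives. Testing against $a$ and $\partial_ka$ gives the formulas for $V'$ and $V''$.
\end{proof}

\section{Global versus blowing-up dichotomy}

In Sections 3--5, $U$ is the solution in Theorem \ref{main}, and $\delta\in(0,1)$ is fixed so that
\[
I_\omega(U(t))=I_\omega(U_0)\le(1-\delta)\mu.
\]

\subsection{Invariant regions and global existence}

\begin{lemma}\label{trap}
The following hold for all $t\in(T_*,T^*)$.
\begin{itemize}
\item[(1)] If $G(U_0)\ge0$, then $L_\omega(U(t))\le(1-\delta)\mu$. Hence $U$ is global and $\|U(t)\|_{H^1}\lesssim1$.
\item[(2)] If $G(U_0)<0$, then $L_\omega(U(t))>\mu$ and $G(U(t))\le-20\delta L_\omega(U(t))$.
\end{itemize}
\end{lemma}

\begin{proof}
If $L_\omega(U(t))\le\mu$, then $G(U(t))\ge0$ by Lemma \ref{coer}, and so $L_\omega(U(t))\le(1-\delta)\mu$ by \eqref{ILG}. The continuous function $L_\omega(U(t))$ therefore avoids the interval $((1-\delta)\mu,\mu]$. In case (1) it starts below this interval, by \eqref{ILG}. In case (2) it starts above it, by Lemma \ref{coer}, and then $G=20(I_\omega-L_\omega)\le20((1-\delta)\mu-L_\omega)\le-20\delta L_\omega$.
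\end{proof}

\subsection{Blowing-up or growing-up}

\begin{proof}[Proof of Theorem \ref{main} (2)]
In this proof, constants may depend on $U$ but not on $t$ or $R$. Let $\zeta=1-\langle x\rangle^{-1}$. Then $D^2\zeta=\langle x\rangle^{-3}\mathrm{Id}-3\langle x\rangle^{-5}x\otimes x$ and $\Delta\zeta=2\langle x\rangle^{-3}+3\langle x\rangle^{-5}$, and we have
\[
0\le\zeta\le\min\{1,|x|^2\},\qquad|\nabla\zeta|^2\le2\zeta,\qquad D^2\zeta\le\mathrm{Id},\qquad0\le5-\Delta\zeta\le21\zeta.
\]
Put
\[
V_R(t)=R^2\int\zeta(x/R)\rho\,dx\ge0,\qquad W_R(t)=\int\zeta(x/R)|U|^3\,dx.
\]
Lemma \ref{virial} and the Cauchy--Schwarz inequality give $V_R'(0)^2\lesssim V_R(0)$. Lemmas \ref{virial} and \ref{trap} give
\[
V_R''\le4K(U)-10P(U)+CR^{-2}+CW_R\le-10\delta L_\omega(U)+CR^{-2}+CW_R.
\]
Recall that $L_\omega(U)>\mu$. Hence there is $\eta>0$ such that, for all large $R$, we have $V_R''\le-\delta\mu$ at each time at which
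\begin{equation}\label{small}
W_R(t)\le\eta L_\omega(U(t)).
\end{equation}
If \eqref{small} holds on $[0,T]$, it follows that
\begin{equation}\label{parabola}
0\le V_R(T)\le V_R(0)+V_R'(0)T-\tfrac12\delta\mu T^2.
\end{equation}
We assume $T^*=\infty$ and reach a contradiction in each of three cases.

\emph{(a) $U_0$ is radial.} Radial functions in $\R^5$ satisfy Strauss' inequality $\||x|^2w\|_{L^\infty}\lesssim\|w\|_{H^1}$ \cite{S}. Thus
\[
W_R\le R^{-2}\||x|^2U\|_{L^\infty}M(U)\lesssim R^{-2}L_\omega(U)^{1/2}\lesssim R^{-2}L_\omega(U).
\]
For one large $R$, \eqref{small} holds for all $t\ge0$. Then \eqref{parabola} fails for large $T$.

\emph{(b) $|x|U_0\in L^2$.} Now $V_R(0)$ and $V_R'(0)$ are bounded in $R$. Fix $T$ so that the right side of \eqref{parabola} is negative for every $R$. Since $U([0,T])$ is compact in $L^3$, we have $W_R\to0$ uniformly on $[0,T]$ as $R\to\infty$. So \eqref{small} holds on $[0,T]$ for large $R$, which contradicts \eqref{parabola}.

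\emph{(c) $\sup_{t\ge0}\|U(t)\|_{H^1}<\infty$.} By the H\"older and Sobolev inequalities,
\[
W_R\le(R^{-2}V_R)^{1/4}\|U\|_{L^{10/3}}^{5/2}\lesssim(R^{-2}V_R)^{1/4}.
\]
So there is $\varepsilon>0$, independent of $R$, such that $V_R(t)\le\varepsilon R^2$ implies \eqref{small}. The right side of \eqref{parabola} is at most $V_R(0)+V_R'(0)^2/(2\delta\mu)$. By dominated convergence $V_R(0)=o(R^2)$, so we can fix a large $R$ for which this number is less than $\varepsilon R^2$. Then \eqref{parabola} shows that there is no first time at which $V_R=\varepsilon R^2$. Hence \eqref{small} holds for all $t\ge0$, and \eqref{parabola} fails for large $T$.

Cases (a) and (b) give the assertions on blowing-up. By case (c) and conservation of mass, a solution with $T^*=\infty$ grows up.
\end{proof}

\section{Interaction Morawetz estimate}

\subsection{Reduction to the moduli}

Let $F=(f,g)=(|u|,|v|)$. For a weight $a$ put
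\[
\cM_a(t)=\iint\nabla a(x-y)\cdot j(x,t)\,\rho(y,t)\,dx\,dy.
\]

\begin{lemma}\label{moduli}
If the weight $a$ is even and convex, then $\cM_a$ is $C^1$ and
\[
\cM_a'\ge\int\rho(y)\,Q_{a(\cdot-y)}(F)\,dy.
\]
\end{lemma}

\begin{proof}
By \eqref{laws} and the product rule,
\begin{equation}\label{inter}
\cM_a'=\int\rho(y)\,Q_{a(\cdot-y)}(U)\,dy-\iint D^2a(x-y)j(x)\cdot j(y)\,dx\,dy.
\end{equation}
(The product rule for $j_k(x)\rho(y)$, in time-integrated form, is clear for test functions $A(x)B(y)$ with $A,B\in C_c^\infty$. Since the densities lie in $C_tL^1$, it extends to $\partial_ka(x-y)$ by density and a cutoff at infinity.)

Define real vector fields $\alpha,\beta$ by $\frac{\bar u}{|u|}\nabla u=\nabla f+i\alpha$ and $\frac{\bar v}{|v|}\nabla v=\nabla g+i\beta$. On $\{u=0\}$, where $\nabla u=\nabla f=0$ a.e., put $\alpha=0$, and likewise for $\beta$. Then
\[
S_{kl}(U)=S_{kl}(F)+4\alpha_k\alpha_l+2\beta_k\beta_l,\qquad j=2f\alpha+2g\beta.
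\]
Given $x$ and $y$, write $H=D^2a(x-y)\ge0$, $|\xi|_H^2=H\xi\cdot\xi$, and $q_H=4|\alpha|_H^2+2|\beta|_H^2$. Since $\Delta a\ge0$ and $p\le f^2g$,
\[
Q_{a(\cdot-y)}(U)\ge Q_{a(\cdot-y)}(F)+\int q_H(x)\,dx.
\]
The Cauchy--Schwarz inequality gives $|j|_H^2\le(f^2+2g^2)q_H=\rho\,q_H$. Therefore
\[
Hj(x)\cdot j(y)\le|j(x)|_H|j(y)|_H\le\tfrac12\rho(y)q_H(x)+\tfrac12\rho(x)q_H(y).
\]
The matrix $H$ is unchanged when $x$ and $y$ are exchanged. So the last integral in \eqref{inter} is at most $\iint\rho(y)q_H(x)\,dx\,dy$, and the lemma follows.
\end{proof}

\subsection{The weight}

For $R>0$ put
\[
a_R(x)=R^2\langle x/R\rangle,\qquad\chi_R(x)=\langle x/R\rangle^{-3/2},\qquad
m(x)=4\langle x\rangle^{-1}+\langle x\rangle^{-3}-5\langle x\rangle^{-9/2}.
\]
The function $m$ is smooth and vanishes at the origin, so $0\le m(x)\lesssim\min\{|x|,|x|^{-1}\}$. Hence
\begin{equation}\label{sum}
\sum_{n\in\mathbb{Z}}m(2^{-n}x)\lesssim1\qquad\text{uniformly in }x\in\R^5.
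\end{equation}

\begin{lemma}\label{weight}
The function $a_R$ is an even convex weight with $|\nabla a_R|\le R$. For every real pair $F=(f,g)\in H^1$,
\begin{align}
Q_{a_R}(F)&\ge\tfrac12G(\chi_RF)-2\int m(x/R)f^2g\,dx,\label{w1}\\
L_\omega(\chi_RF)&\le L_\omega(F)+R^{-2}M(F).\label{w2}
\end{align}
\end{lemma}

\begin{proof}
Write $b=\langle x/R\rangle\ge1$. Then $\nabla a_R=x/b$ and
\[
D^2a_R=b^{-1}\mathrm{Id}-R^{-2}b^{-3}x\otimes x\ge b^{-3}\mathrm{Id}=\chi_R^2\,\mathrm{Id}.
\]
Formula \eqref{lap} gives $\Delta a_R=4b^{-1}+b^{-3}=5\chi_R^3+m(x/R)$ and
\[
-\Delta^2a_R=R^{-2}(8b^{-3}+12b^{-5}+15b^{-7})\ \ge\ R^{-2}(9b^{-5}+21b^{-7})=-4\chi_R\Delta\chi_R.
\]
Integration by parts gives
\[
K(\chi_RF)=\int\chi_R^2\bigl(|\nabla f|^2+\tfrac12|\nabla g|^2\bigr)dx-\int\chi_R\Delta\chi_R\,\bigl(f^2+\tfrac12g^2\bigr)dx.
\]
So the first two terms of $Q_{a_R}(F)$ add up to at least $4K(\chi_RF)$. The third term equals $-10P(\chi_RF)-2\int m(x/R)f^2g\,dx$. This proves \eqref{w1}. The same identity proves \eqref{w2}, because $\chi_R\le1$ and $-\chi_R\Delta\chi_R\le\frac{15}2R^{-2}$.
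\end{proof}

\subsection{Summation over the radii}

\begin{proposition}[Interaction Morawetz estimate]\label{mor}
Let $G(U_0)\ge0$. For all $T>0$ and all integers $N\ge1$,
\[
\delta N\int_0^TZ^{24}\,dt\lesssim2^N\delta^{-1/2}+\int_0^TZ^3\,dt.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{trap}, $\|U(t)\|_{H^1}\lesssim1$ and $M(U)\le2\mu/\omega$. Put
\[
\Gamma(t)=\iint_{|x-y|\le3}\rho(x)\rho(y)\,dx\,dy.
\]
We first bound $Z$ by $\Gamma$, as in Lions' vanishing lemma \cite{L}. Tile $\R^5$ by unit cubes $B$. They have diameter less than $3$, so $\|U\|_{L^2(B)}^4\le\Gamma$. The H\"older and Sobolev inequalities on each cube give
\begin{equation}\label{cubes}
Z^3\lesssim\sum_B\|U\|_{L^2(B)}^{1/2}\|U\|_{H^1(B)}^{5/2}\le\Gamma^{1/8}\|U\|_{H^1}^{5/2}\lesssim\Gamma^{1/8}.
\end{equation}

Let $R\ge R_0:=2(\omega\delta)^{-1/2}$, let $F=(|u|,|v|)$, and put $F_y=\chi_R(\cdot-y)F$ for $y\in\R^5$. Since $L_\omega(F)\le L_\omega(U)\le(1-\delta)\mu$, inequality \eqref{w2} gives $L_\omega(F_y)\le(1-\frac\delta2)\mu$. By Lemma \ref{coer} and Hardy's inequality,
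\[
\tfrac12G(F_y)\ge\delta K(F_y)\gtrsim\delta\int\frac{|F_y(x)|^2}{|x-y|^2}\,dx\gtrsim\delta\int_{|x-y|\le3}\rho(x)\,dx.
\]
The last step uses $R\ge2\omega^{-1/2}$. Insert this into \eqref{w1}, translated by $y$, and integrate against $\rho(y)\,dy$. Lemma \ref{moduli} and \eqref{cubes} then give, for some $c=c(\omega)>0$,
\[
c\,\delta Z^{24}\le\cM_{a_R}'+2\iint m\Bigl(\frac{x-y}R\Bigr)|U(x)|^3\rho(y)\,dx\,dy.
\]
Sum this inequality over $R=2^nR_0$, $n=1,\dots,N$. By \eqref{sum}, the double integrals add up to at most $CM(U)Z^3\lesssim Z^3$, whatever the value of $N$. Finally, integrate over $[0,T]$ and use $|\cM_{a_R}|\le R\|j\|_{L^1}\|\rho\|_{L^1}\lesssim R$.
\end{proof}

\section{Scattering}

In this section $G(U_0)\ge0$, so that $U$ is global and $Z(t)\lesssim\|U(t)\|_{H^1}\lesssim1$. The next lemma is the usual subdivision argument. What matters is that its right side is linear in $\int Z^6\,dt$. This holds because the same $H^1$ bound is available at the start of every subinterval.

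\begin{lemma}\label{linear}
For every $T>0$, we have $\displaystyle X(T)\lesssim1+\int_0^TZ^6\,dt$.
\end{lemma}

\begin{proof}
Given $\eta>0$, divide $[0,T]$ into at most $1+\eta^{-6}\int_0^TZ^6\,dt$ intervals $J$ with $\|Z\|_{L^6(J)}\le\eta$. On each of them, Theorem \ref{str} and \eqref{nonlin} give
\[
\|U\|_{L^{12/5}(J;W^{1,3})}\le C+C\eta\|U\|_{L^{12/5}(J;W^{1,3})}.
\]
This norm is finite, so it is at most $2C$ if we take $\eta=1/(2C)$. Raise to the power $\frac{12}5$ and sum over $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Since $Z\lesssim1$, we have $\int_0^TZ^3\,dt\lesssim X(T)$. For any $\varepsilon>0$, the cases $Z^3\le\varepsilon$ and $Z^3>\varepsilon$ show that $Z^6\le\varepsilon Z^3+\varepsilon^{-6}Z^{24}$. Lemma \ref{linear} therefore gives
\[
X(T)\lesssim1+\varepsilon X(T)+\varepsilon^{-6}\int_0^TZ^{24}\,dt.
\]
As $X(T)<\infty$, we can fix $\varepsilon=\varepsilon(\omega)$ so that the middle term is absorbed. Proposition \ref{mor} now yields
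\[
X(T)\le C_1\Bigl(1+\frac{2^N\delta^{-1/2}+X(T)}{\delta N}\Bigr),\qquad C_1=C_1(\omega).
\]
With $N=\lceil2C_1/\delta\rceil$ we obtain $X(T)\le2C_1+2^N\delta^{-1/2}$ for all $T$. This proves \eqref{quant}.

Since $Z\lesssim1$, it also follows that $Z\in L^6(0,\infty)$. By Duhamel's formula, Theorem \ref{str} and \eqref{nonlin},
\[
\|e^{-it\Delta}u(t)-e^{-is\Delta}u(s)\|_{H^1}\lesssim\|Z\|_{L^6(s,t)}\|U\|_{L^{12/5}((s,t);W^{1,3})}\longrightarrow0\qquad(t>s\to\infty).
\]
The same estimate holds for $e^{-\frac12it\Delta}v(t)$. Both functions therefore converge in $H^1$, and $U$ scatters.
\end{proof}

\section{Appendix}

The following known fact \cite{H,HOT} was not used above. It shows that the ground state named in Theorem \ref{main} exists.

\begin{proposition}
The infimum $\mu$ is attained by a nonnegative radial solution of (gNLS).
\end{proposition}

\begin{proof}
Take a minimizing sequence, and replace each component by the symmetric decreasing rearrangement of its modulus. This preserves $M$, does not increase $K$, and does not decrease $P$ \cite[Chapters 3 and 7]{LL}. We obtain nonzero, nonnegative radial pairs $\Phi_n$ with $G(\Phi_n)\le0$ and $\limsup L_\omega(\Phi_n)\le\mu$. They satisfy $2K\le5P\lesssim K^{5/4}$, so $P(\Phi_n)\gtrsim1$. The embedding $H^1_{\rm rad}\subset L^3$ is compact \cite{S}. Hence a subsequence converges weakly in $H^1$ and strongly in $L^3$ to some $\Phi\ne0$ with $G(\Phi)\le0$ and $L_\omega(\Phi)\le\mu$. Lemma \ref{coer} forces $G(\Phi)=0$ and $L_\omega(\Phi)=\mu$. Thus $\Phi$ attains $\mu$.

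The functional $\mathcal{F}=G-8K(1-\sqrt{L_\omega/\mu})$ is nonnegative by Lemma \ref{coer}, and it vanishes at $\Phi$. Therefore
\[
0=\mathcal{F}'(\Phi)=G'(\Phi)+4\mu^{-1}K(\Phi)L_\omega'(\Phi).
\]
The scaling $\Phi\mapsto\lambda^{5/2}\Phi(\lambda\,\cdot)$ multiplies $M,K,P$ by $1,\lambda^2,\lambda^{5/2}$. Along this family $\mathcal{F}$ is minimal at $\lambda=1$. Together with $5P(\Phi)=2K(\Phi)$, this gives $-4K(\Phi)+\frac45\mu^{-1}K(\Phi)^2=0$, that is, $K(\Phi)=5\mu$. Hence $20I_\omega'(\Phi)=G'(\Phi)+20L_\omega'(\Phi)=0$, which is (gNLS).
\end{proof}

\end{document}
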